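\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\vm}{\mathfrak v_\eps}
\newcommand{\RR}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lo}{\downarrow}
\newcommand{\up}{\uparrow}

\title{A global motion law, with optimal error, for fronts of scalar reaction-diffusion equations with degenerate wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a motion law, valid for all times, for fronts of scalar one-dimensional reaction-diffusion equations with several wells of equal depth. The wells may be non-degenerate, degenerate of any real order, or infinitely flat, and may differ from one another. The solution is enclosed between two solutions of a nearest neighbor system, through all splittings and collisions. If the logarithm of the potential is locally integrable, the error is a displacement of the initial fronts by a fixed multiple of their width, uniformly in time. For wells of a common order, we prove the uniqueness of splitting solutions, left open by Bethuel and Smets, remove the subsequences from their convergence theorem, and find its optimal rate.
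\end{abstract}

\section{Introduction}

This paper concerns the reaction-diffusion equation of gradient type
\begin{equation*}
\partial_t v_\eps-\partial_{xx}v_\eps=-\eps^{-2}V'(v_\eps)\quad\text{on }\R\times(0,\infty),\qquad v_\eps(\cdot,0)=v_\eps^0. \tag*{$(\mathrm{PGL})_\eps$}
\end{equation*}
In \cite{BS}, Bethuel and Smets considered smooth potentials whose wells all vanish to the same order $2\theta\ge4$. They proved that, on a suitable time scale, the fronts of solutions of bounded energy converge to solutions of a system of ordinary differential equations. Their theorem gives no rate. If an initial jump crosses an intermediate well, it also requires a subsequence, because uniqueness for the limiting system was not known. Fractional and site dependent orders were left aside.

We address all these points, under the following assumptions.

\smallskip\noindent
$(\mathrm A_1)$ $V\in C^2(\R)$ is non-negative, with zero set $\Sigma=\{\sigma_1<\dots<\sigma_q\}$, $q\ge2$.

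\smallskip\noindent
$(\mathrm A_2)$ There are $\kappa,\mu>0$ such that $\kappa V'^2\le VV''\le\kappa^{-1}V'^2$ wherever $\operatorname{dist}(u,\Sigma)\le\mu$.

\smallskip\noindent
$(\mathrm A_3)$ $uV'(u)\ge0$ for $|u|$ large.

\smallskip\noindent
We take $2\mu$ smaller than the distance between any two wells. Assumption $(\mathrm A_2)$ prescribes no order of vanishing. It holds at every smooth well of finite order, hence for the potentials of \cite{BS} and for all real analytic ones. It also holds at wells of the form $|u|^{2\theta}$, with $\theta\ge1$ real, and $\exp(-|u|^{-\alpha})$, with $\alpha>0$. The flatness of the wells enters through
\[
h(f)=\big|\{u:\ \operatorname{dist}(u,\Sigma)\le\mu,\ V(u)\le f\}\big|,\qquad
\RR(T)=1+\int_{1/(1+T)}^1h(f)\,\frac{df}f .
\]
We always have $\RR(T)=o(\log T)$. By Fubini's theorem, $\RR$ is \emph{bounded} if and only if $\log V\in L^1_\loc$. This is the case whenever the wells have finite order.

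\subsection{Main results: Fronts and their forces}

A \emph{chain} is a function $w:\R\to\Sigma$ with finitely many jumps. Inequalities involving chains are understood almost everywhere. We split each jump into jumps between consecutive wells, called \emph{fronts}, with positions $a_1\le\dots\le a_n$. A front of \emph{type} $i$ joins $\sigma_i$ and $\sigma_{i+1}$, in either direction, and has energy $\Sf_i=\int_{\sigma_i}^{\sigma_{i+1}}\sqrt{2V}$. The type of the $k$-th front is denoted by $i(k)$.

For $1\le j<n$, the $j$-th \emph{gap} lies between the fronts $j$ and $j+1$. It sits at some well, and has length $d_j=a_{j+1}-a_j$. We call it a \emph{step} if its two fronts have the same orientation, a \emph{valley} if $w$ goes down and then up, and a \emph{hill} otherwise. Only steps may have length zero. The dilation and the erosion of $w$ are
\[
D_rw(x)=\operatorname*{ess\,sup}_{|x'-x|\le r}w(x'),\qquad E_rw(x)=\operatorname*{ess\,inf}_{|x'-x|\le r}w(x').
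\]
They move each front by $r$, and remove the pairs which cross.

Fix points $z_i\in(\sigma_i,\sigma_{i+1})$, and for small $f>0$ define $y_i^\pm(f)\in(0,\mu)$ by $V(\sigma_i\pm y_i^\pm(f))=f$. To a step, a valley and a hill at $\sigma_i$ we associate, respectively,
\begin{equation}\label{ell}
\ell(f)=\int_{z_{i-1}}^{z_i}\frac{du}{\sqrt{2(V+f)}},\qquad
2\int_{\sigma_i+y_i^+(f)}^{z_i}\frac{du}{\sqrt{2(V-f)}},\qquad
2\int_{z_{i-1}}^{\sigma_i-y_i^-(f)}\frac{du}{\sqrt{2(V-f)}}.
\end{equation}
These are the lengths of stationary solutions, for $\eps=1$, whose \emph{discrepancy} $u_x^2/2-V(u)$ equals $\pm f$. For a small $f_0$, each $\ell$ decreases from $+\infty$ on $(0,f_0]$. We set $F=\ell^{-1}$ on $[\ell(f_0),\infty)$ and $F=f_0$ on $[0,\ell(f_0)]$, and call this family of functions the \emph{exact law}. The points $z_i$ and the number $f_0$ are regarded as part of the data of $V$. Consider the system
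\begin{equation*}
\Sf_{i(k)}\,\dot a_k=\xi_{k-1}-\xi_k,\qquad
\xi_j=\begin{cases}\phantom-F_j(d_j)&\text{for a step,}\\-F_j(d_j)&\text{for a valley or a hill,}\end{cases}\qquad \xi_0=\xi_n=0, \tag*{$(\mathcal S_F)$}
\end{equation*}
where $F_j$ is the function attached to the $j$-th gap. Its right-hand side is bounded and Lipschitz. The fronts stay ordered, since a step with $\xi_j=f_0$ cannot shrink. When a valley or a hill closes we speak of a \emph{collision}, and restart from the limiting chain, which has fewer fronts. This defines a global flow $\Phi_t$ on chains. We set $\Phi^\eps_tw(x)=\big(\Phi_{t/\eps^2}[w(\eps\,\cdot)]\big)(x/\eps)$.

\begin{theorem}\label{main}
Assume $(\mathrm A_1)$--$(\mathrm A_3)$ and let $N,M,\eta>0$. There is $C=C(V,N,M,\eta)$ with the following property. Let $w^-$ and $w^+$ be chains with at most $N$ fronts, and suppose that
\begin{equation*}
|v_\eps^0|\le M\ \text{ on }\R,\qquad w^--\mu\le v_\eps^0\le w^++\mu\ \text{ outside $N$ intervals of length }M\eps. \tag*{$(\mathrm H)$}
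\end{equation*}
Then, for every $t\ge C\eps^2$,
\begin{equation}\label{sandwich}
\Phi^\eps_t(E_rw^-)-\eta\ \le\ v_\eps(\cdot,t)\ \le\ \Phi^\eps_t(D_rw^+)+\eta,\qquad r=C\eps\,\RR(t/\eps^2).
\end{equation}
If $\log V\in L^1_\loc$, one may take $r=C\eps$ for all these times.
\end{theorem}

The order $\eps$ cannot be improved, since $(\mathrm H)$ locates the initial fronts only up to $\eps$. Hypothesis $(\mathrm H)$ allows infinite energy. It follows, with $w^-=w^+$ depending on $\eps$ and with $N,M$ depending only on $V$ and $M_0$, from the hypothesis of \cite{BS},
\begin{equation*}
\int_\R\frac\eps2|\partial_xv_\eps^0|^2+\frac1\eps V(v_\eps^0)\le M_0. \tag*{$(\mathrm H_0)$}
\end{equation*}
Indeed, $(\mathrm H_0)$ bounds $|v_\eps^0|$, and each point of the \emph{front set} $\{x:\operatorname{dist}(v_\eps^0(x),\Sigma)\ge\mu\}$ has a fixed amount of energy within distance $\eps$ (see \cite[Lemma 1]{BS}).

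The dilation of a monotone chain is one of its translates. Theorem \ref{main} therefore gives the following information at fixed $\eps$.

\begin{corollary}
Let $\eps=1$ and $\log V\in L^1_\loc$. Let $w$ be a chain with a single jump, possibly across several wells, and let $v^0$ be bounded, with $|v^0-w|\le\mu$ near $\pm\infty$. Then, for all large $t$, the front set of $v(\cdot,t)$ stays within a bounded distance of the fronts of $\Phi_tw$.
\end{corollary}

We next specialize to wells of a common order:

\smallskip\noindent
$(\mathrm A_\theta)$ $V(u)\sim\lambda_i|u-\sigma_i|^{2\theta}$ as $u\to\sigma_i$, where $\theta>1$ is real and $\lambda_i>0$.

\smallskip\noindent
Set $\omega=\frac{\theta+1}{\theta-1}$ and $\vm(x,s)=v_\eps(x,\eps^{-\omega}s)$. The \emph{power law} is $F_*(d)=\Gamma d^{-(\omega+1)}$. For a gap at $\sigma_i$ the coefficient is $\Gamma=\lambda_i^{-1/(\theta-1)}(\sqrt2J)^{\omega+1}$, where
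\[
J=\int_0^\infty\frac{dv}{\sqrt{v^{2\theta}+1}}\ \text{ for a step},\qquad J=\int_1^\infty\frac{dv}{\sqrt{v^{2\theta}-1}}\ \text{ otherwise}.
\]
The forces $\pm F_*$ are the discrepancies computed in \cite[Appendix A]{BS}, so $(\mathcal S_{F_*})$ is the limiting system of that paper. A \emph{global solution} is a family of chains $w(s)$, $s\ge0$, which is continuous in $L^1_\loc$ and whose fronts, outside a finite set of times, are distinct and solve $(\mathcal S_{F_*})$.

\begin{theorem}\label{unique}
From every chain $w$ starts exactly one global solution $\Psi_sw$. In particular, the splitting solutions of \cite{BS} are unique.

Let $Z(w)$ be the closure in $\R\times(0,\infty)$ of its trajectories. If $w_n\to w$ in $L^1_\loc$ with a bounded number of fronts, then on each compact subset of $(\R\times(0,\infty))\setminus Z(w)$ we have $\Psi_sw_n=\Psi_sw$ for $n$ large.
\end{theorem}

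\begin{theorem}\label{rate}
Assume $(\mathrm A_1)$--$(\mathrm A_3)$ and $(\mathrm A_\theta)$, and let $w$ be a chain.
\begin{enumerate}
\item[(i)] If $(\mathrm H_0)$ holds and $v_\eps^0\to w$ in $L^1_\loc$, then the whole family $\vm$ converges to $\Psi_sw$, locally uniformly in $(\R\times(0,\infty))\setminus Z(w)$.

The same conclusion holds without any energy bound if $\sigma_1-\mu\le v_\eps^0\le\sigma_q+\mu$ and there is a finite set $X$ such that, on each compact subset of $\R\setminus X$, $|v_\eps^0-w|\le\mu$ for $\eps$ small.
\item[(ii)] Let $V$ be smooth, so that $\theta$ is an integer, and set
\[
\varrho(\eps)=\eps|\log\eps|\ \text{ if }\theta=2,\qquad \varrho(\eps)=\eps^{1/(\theta-1)}\ \text{ if }\theta\ge3 .
\]
Assume $(\mathrm H)$ with $w^\pm=w$. Given $S,\eta>0$, there is $C=C(V,N,M,S,\eta)$ such that, for $\eps$ small and $C\eps^{\omega+2}\le s\le S$,
\begin{equation}\label{sandwich2}
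\Psi_s(E_{C\varrho(\eps)}w)-\eta\le\vm(\cdot,s)\le\Psi_s(D_{C\varrho(\eps)}w)+\eta .
\end{equation}
At each time $s>0$ before the first collision, the front set of $\vm(\cdot,s)$ is within $O(\varrho(\eps))$ of the fronts of $\Psi_sw$.
\item[(iii)] The rate $\varrho(\eps)$ is optimal as soon as $V^{(2\theta+1)}(\sigma_i)\ne0$ for some $i$, for instance for $V=(1-u^2)^{2\theta}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Comments on the results.}
The error in \eqref{sandwich} and \eqref{sandwich2} is placed on the initial positions because collisions amplify errors. For a single pair, $d^{\omega+2}$ is affine in $s$, so a change of $\eps$ in $d(0)$ can change $d$ by $\eps^{1/(\omega+2)}$ at the collision time. Theorems \ref{main} and \ref{rate} show that the loss from $\eps$ to $\varrho(\eps)$ comes entirely from replacing the exact law by its leading term.

For two non-degenerate wells, the motion law goes back to Carr and Pego \cite{CP} and to Fusco and Hale \cite{FH}. The idea of defining the forces through stationary solutions of prescribed length is taken from \cite{CP}. Chen \cite{Ch} treated general data and annihilations by comparison arguments. For prepared data in that setting these works give the speeds asymptotically, which is finer than \eqref{sandwich}. Several non-degenerate wells are treated in \cite{BS2}. Upper bounds on the speed are obtained for systems in \cite{BOS,BS1}, and for degenerate double wells with nonlinear diffusion in \cite{FLP}. Forces between kinks with algebraic tails are computed formally in \cite{Ma}.

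For the nonlocal Peierls--Nabarro model, convergence to a particle system was proved by means of barriers in \cite{GM}, and through all collisions in \cite{MP}, using the theory of \cite{MPP}. Like \cite{MP}, we argue by induction on the collisions. Barriers with an integrable drift go back to Fife and McLeod \cite{FM}. These constructions use $V''>0$ at the wells, and ours is designed to do without it.

The results have some limits. Our constants depend on the number of fronts, and the method is scalar. We do not know whether the factor $\RR$ is needed when $\log V\notin L^1_\loc$.

\subsection{The two ingredients}

By scaling we may take $\eps=1$, and we then denote solutions by $u$. The first ingredient handles the time between two collisions, however long it is.

\begin{proposition}\label{barrier}
Given $N$ and $\eta>0$, there are $\tau_0,C>0$ and $\eta_0\in(0,\eta]$ with the following property. Let $w(t)=\Phi_tw(0)$ have at most $N$ fronts and no collision in $(0,T)$, where $2\tau_0\le T<\infty$. Then there is $r_0\in[0,C\RR(T)]$, at most a quarter of the length of each hill of $w(\tau_0)$, such that every bounded solution with
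\[
u(\tau_0)\le E_{C+r_0}w(\tau_0)+\eta_0
\]
satisfies $u(t)\le D_Cw(t)+\eta$ for $\tau_0\le t\le T-\tau_0$.
\end{proposition}

The second ingredient removes, in bounded time, the defects of the initial datum and those left by collisions.

\begin{proposition}\label{clearing}
Given $N,M,L,\eta>0$, for every sufficiently large $T_1$ there is $C$ with the following property. If $w$ is a chain, $|u(0)|\le M$, and $u(0)\le w+\mu$ outside $N$ intervals of length $L$, then $u(T_1)\le D_Cw+\eta$.
\end{proposition}

The idea behind Proposition \ref{barrier} is as follows. When the forces are of size $\delta$, we build a supersolution whose fronts obey $(\mathcal S_F)$ up to an error $\delta^{3/2}$. At a time distance $\tau$ from the collisions and from the initial time, the system itself gives $\delta^{3/2}\lesssim h(\tau^{-1/2})/\tau$. The integral of this error is of order $\RR$.

Section \ref{stat} contains the estimates on stationary solutions. Propositions \ref{barrier} and \ref{clearing} are proved in Sections \ref{super} and \ref{clear}, and Theorems \ref{main} and \ref{rate} in Section \ref{proofs}. The Appendix treats the ordinary differential equations and proves Theorem \ref{unique}. It uses only Section \ref{stat}.

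\section{Stationary solutions and the exact law}\label{stat}

Fix $f_1>0$ so small that $\{V\le2f_1\}$ lies in the open $\mu$-neighborhood of $\Sigma$ and contains no $z_i$. Let $y$ be any of the functions $y_i^\pm$ on $(0,f_1]$. We have $y'=1/|V'|$, and $(\mathrm A_2)$ implies that $V$ is convex near the wells, with $V'^2\le CV$. Hence $y$ is concave and
\begin{equation}\label{y}
\kappa y'\le-fy''\le\kappa^{-1}y',\qquad cf^{-1/2}\le y'(f)\le \frac{y(f)}f\le\frac{h(f)}f .
\end{equation}
In particular $y'(f)\asymp y'(2f)$, where $\asymp$ means comparable up to constants. The function $h$ is concave, and equals the sum of the $y_i^\pm$ on $(0,f_1]$. Using the monotonicity of $y'$ for the upper bound and the range $v\le2f$ for the lower bound, we get
\begin{equation}\label{I}
I(f):=\int_f^{f_1}\frac{y'(v)\,dv}{v\sqrt{v-f}}\asymp\frac{y'(f)}{\sqrt f}\qquad\text{for }f\le f_1/2 .
\end{equation}

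\begin{lemma}\label{lengths}
Let $f_0$ be small and $f\le f_0$. For a valley at $\sigma_i$ with $y=y_i^+$, and for a hill at $\sigma_i$ with $y=y_i^-$, we have $-\ell'(f)\asymp y'(f)/\sqrt f$. For a step at $\sigma_i$, and both choices of $y=y_i^\pm$, we have
\[
c\,y'(f)/\sqrt f\le-\ell'(f)\le Ch(f)f^{-3/2}.
\]
\end{lemma}

\begin{proof}
For a valley or a hill, $\ell(f)$ is the sum of $\sqrt2\int_0^{f_1-f}y'(f+r)r^{-1/2}dr$ and of a function which is smooth up to $f=0$. Differentiating and using \eqref{y}, we see that $-\ell'(f)$ is comparable to $I(f)$ up to a bounded term. That term is negligible, since $I(f)\ge c/f$.

For a step, $-\ell'(f)=\int_{z_{i-1}}^{z_i}(2(V+f))^{-3/2}du$. The set $\{V\le f\}$ contributes an amount comparable to $(y_i^++y_i^-)(f)\,f^{-3/2}$. The rest is at most $C+C(y_i^++y_i^-)'(f)/\sqrt f$. We conclude by \eqref{y}.
\end{proof}

In all cases $c/f\le|\ell'(f)|\le Ch(f)f^{-3/2}$. Consequently
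\begin{equation}\label{law}
\ell(f)\ge c\log\frac1f,\qquad |F'|\le CF,\qquad \int_d^\infty F\le C\,h(F(d))\sqrt{F(d)} .
\end{equation}

\begin{lemma}\label{tails}
Let $\gamma(u)=\Sf_i^{-1}\int_{\sigma_i}^u\sqrt{2V}$, $y=y_i^+$, $\delta\le f_0$ and $u_\delta=\sigma_i+y(\delta)$. For $u_\delta\le u\le z_i$,
\[
\sqrt{V(u)}\int_u^{z_i}\frac1{V^{3/2}}\le Cy'(\delta),\qquad
\sqrt{V(u)}\int_u^{z_i}\frac\gamma{V^{3/2}}\le\frac C{\sqrt\delta},\qquad
\int_{u_\delta}^{z_i}\frac\gamma{V^{3/2}}\le Cy'(\delta).
\]
The symmetric bounds hold above $z_i$, with $1-\gamma$ and $y_{i+1}^-$.
\end{lemma}

\begin{proof}
Set $G(u)=\int_u^{z_i}V^{-3/2}$. Away from $\sigma_i$ this is bounded. For $u=\sigma_i+y(v)$ it is at most $C+2y'(v)/\sqrt v$, which gives the first bound. The second follows from $\gamma\le C\sqrt V$ on $[\sigma_i,z_i]$ and $V\ge cV(u)$ on $[u,z_i]$. The third integral equals $\gamma(u_\delta)G(u_\delta)+\int_{u_\delta}^{z_i}\gamma'G$, and both terms are controlled by the first bound.
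\end{proof}

We finally compare the two laws. Let $\ell_*=F_*^{-1}$.

\begin{lemma}\label{expansion}
Under $(\mathrm A_\theta)$ we have $\ell/\ell_*\to1$ as $f\to0$. If $V$ is smooth, set $\Delta_0(d)=d^{(\theta-2)/(\theta-1)}$ for $\theta\ge3$ and $\Delta_0(d)=\log(1+d)$ for $\theta=2$. Then
\[
\ell-\ell_*=(b+o(1))\,\Delta_0(\ell_*)
\]
for a constant $b$. For a valley or a hill at $\sigma_i$, we have $b\neq0$ if $V^{(2\theta+1)}(\sigma_i)\ne0$. If $\theta=2$, the points $z_i$ can be chosen so that $\ell-\ell_*=O(1/\ell_*)$ for all steps.
\end{lemma}

\begin{proof}
We have $y(f)\sim(f/\lambda_i)^{1/(2\theta)}$, and by concavity this relation may be differentiated. The first claim follows by dominated convergence, taking $V/f$ as the variable in \eqref{ell}.

If $V$ is smooth, write $V(\sigma_i+\phi(v))=v^{2\theta}$ for $|v|\le v_0$, with $\phi$ smooth and increasing. Then $\phi'(v)=\beta_0+\beta_1v+O(v^2)$, and $\beta_1\ne0$ exactly when $V^{(2\theta+1)}(\sigma_i)\neq0$. For a valley or a hill,
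\[
\ell(f)=\sqrt2\int_{f^{1/(2\theta)}}^{v_0}\frac{\phi'(\pm v)\,dv}{\sqrt{v^{2\theta}-f}}+O(1).
\]
The term $\beta_0$ gives $\ell_*+O(1)$. The linear term gives $\pm(c+o(1))\beta_1\Delta_0(\ell_*)$ with $c>0$, and the remainder is of lower order. For a step we integrate $\phi'(v)(2(v^{2\theta}+f))^{-1/2}$ over $[-v_0,v_0]$, so the linear term drops out and $b=0$.

When $\theta=2$, we have $\int_\R v^2\,|(v^4+f)^{-1/2}-v^{-2}|\,dv=O(f^{1/4})$. For a step at $\sigma_i$ this gives $\ell-\ell_*=c_i+O(1/\ell_*)$, where $c_i$ depends on $z_{i-1}$ and $z_i$. Since $\partial c_i/\partial z_i=(2V(z_i))^{-1/2}$, the constant $c_i$ takes every real value as $z_i$ varies. We choose $z_2,\dots,z_{q-1}$ successively so that all the $c_i$ vanish.
\end{proof}

\section{The motion law between collisions}\label{super}

We prove Proposition \ref{barrier} by constructing a supersolution $U$ on $\R\times[\tau_0,T-\tau_0]$. It consists of explicit \emph{front pieces}, on which $V(U)\ge\delta$, and of \emph{gap pieces}, on which $V(U)\le\delta$. They meet at concave corners. We may assume that $w$ has at least one front.

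\subsection{The parameters}

Set $\tau(t)=\min(t,T-t)$ and $m=h(\tau^{-1/2})$. Since $h$ is bounded, Lemma \ref{decay} of the Appendix gives $|\xi_j|\le C\tau^{-2/3}\le\tau^{-1/2}$ for $\tau\ge\tau_0$ large. The same lemma then gives $|\xi_j|\le C_1(m/\tau)^{2/3}$, with $C_1=C_1(V,N)\ge1$. We define
\[
\delta=BC_1\Big(\frac m\tau\Big)^{2/3},\qquad \nu=A\delta^{3/2},\qquad r(t)=2K\int_t^{T-\tau_0}\nu\,dt',\qquad r_0=r(\tau_0).
\]
The constants $A,K,B\ge4$ will be large and depend only on $V$. The time $\tau_0$ is chosen last. Until Subsection \ref{conclusion}, the constants $c$ and $C$ are independent of $A,K,B$ and $\tau_0$.

We have $c\sqrt f\le h(f)\to0$ as $f\to0$, and $fh'\le h$. Hence $m$, $\nu/\delta$ and $1/(\tau\delta)$ are as small as we wish when $\tau_0$ is large, and
\begin{equation}\label{par}
|\xi_j|\le\frac\delta B,\qquad h(\delta)\le m,\qquad \frac m\tau\le\delta^{3/2},\qquad \frac{|\dot m|}m+\frac{|\dot\delta|}\delta+\frac{|\dot\nu|}\nu\le\frac C\tau .
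\end{equation}
Moreover
\begin{equation}\label{r}
r(t)\le4KA(BC_1)^{3/2}\int_{\tau_0}^{T-t}h(\tau^{-1/2})\,\frac{d\tau}\tau .
\end{equation}
By Lemma \ref{decay} and \eqref{law}, every hill of $w(t)$ has length at least $c\log(T-t)$. For $\tau_0$ large, $r(t)$ is therefore at most a quarter of this length.

Let $o_k=1$ if the $k$-th front is increasing and $o_k=-1$ otherwise. The fronts of $E_{r}w$ are at $b_k=a_k+o_kr$. The length $b_{j+1}-b_j$ equals $d_j$ for a step, $d_j+2r$ for a valley and $d_j-2r$ for a hill.

\subsection{The front pieces}

Consider a front of type $i$, with position $b=b_k$ and orientation $o=o_k$. Its \emph{lower gap} is the adjacent gap at $\sigma_i$, and its \emph{upper gap} is the one at $\sigma_{i+1}$; either may be unbounded. Let $\xi^\lo$ and $\xi^\up$ be their forces. Then
\[
\Sf_i\,o\,\dot b=\xi^\lo-\xi^\up-2K\Sf_i\nu .
\]
With $\gamma$ as in Lemma \ref{tails}, set
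\[
\Xi(u,t)=(\xi^\lo-K\Sf_i\nu)(1-\gamma(u))+(\xi^\up+K\Sf_i\nu)\gamma(u)-\nu(u-z_i).
\]
We have $|\Xi|\le\delta/2$ and $\partial_u\Xi=-o\dot b\sqrt{2V}-\nu$. Put $P=\sqrt{2(V+\Xi)}$ and define $U$ by
\[
x=b+o\int_{z_i}^{U(x,t)}\frac{du}{P(u,t)},\qquad \sigma_i+y_i^+(\delta)\le U\le\sigma_{i+1}-y_{i+1}^-(\delta).
\]
Thus $\Xi$ is the discrepancy of $U$, and $P\asymp\sqrt V$.

\begin{lemma}\label{frontpiece}
On a front piece, $U_t-U_{xx}+V'(U)\ge\nu-C\delta^{3/2}$. At its two ends, $|U_t|\le C\delta^{3/2}$ and $|U_x|\ge\sqrt\delta$.
\end{lemma}

\begin{proof}
We have $U_{xx}=V'(U)+\partial_u\Xi$ and $U_t=-o\dot bP+W$, where $W=P\int_{z_i}^U\partial_t\Xi\,P^{-3}du$. Hence
\[
U_t-U_{xx}+V'(U)=\nu+o\dot b\,(\sqrt{2V}-P)+W .
\]
Since $|\dot b|\le C\delta$ and $|\sqrt{2V}-P|\le\sqrt\delta$, it suffices to prove $|W|\le C\delta^{3/2}$.

By symmetry assume $U\le z_i$, and let $y=y_i^+$. We have $|\dot d_j|\le C\delta$. Lemma \ref{lengths} then gives $|\dot\xi^\lo|\le C\delta^{3/2}/y'(\delta)$, and \eqref{law} gives $|\dot\xi^\up|\le C\delta^2$. So
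\[
|\partial_t\Xi|\le C\Big(\frac{\delta^{3/2}}{y'(\delta)}+\delta^2\gamma+\frac{K\nu}\tau\Big).
\]
Lemma \ref{tails} and $y'(\delta)\le m/\delta$ yield $|W|\le C\delta^{3/2}+CK\nu m/(\tau\delta)$. The last term is at most $\delta^{3/2}$ for $\tau_0$ large.
\end{proof}

Set $K'=\frac14K\min_i\Sf_i$, and take $K$ so large that $K'\ge2$. At the lower end of the piece $\gamma\le C\sqrt\delta$, and at the upper end $1-\gamma\le C\sqrt\delta$. Therefore, if $K$ is large,
\begin{equation}\label{ends}
\Xi\le\xi^\lo-3K'\nu\ \text{ at the lower end},\qquad \Xi\ge\xi^\up+3K'\nu\ \text{ at the upper end}.
\end{equation}

We next measure the room which the front pieces take in a bounded gap $j$. Write $\bar f=|\xi_j|$, so that $d_j=\ell(\bar f)$. Split $\ell=\ell^{\rm fr}+\ell^{\rm gap}$ according to whether $V\ge\delta$ or $V<\delta$ in \eqref{ell}. Let $L^{\rm fr}$ be the total length of the two half pieces which start at $b_j$ and $b_{j+1}$ and enter the gap. Let $\Lambda$ be the sum of $y'(\delta)/\sqrt\delta$ over these two halves.

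Let $f>0$ satisfy $|f-\bar f|\le K'\nu$. On the lower half of a front piece, $\Xi$ differs from $f\operatorname{sign}\xi_j$ by at most $C(K\nu+\delta\gamma)$, and the symmetric bound holds on an upper half. By Lemma \ref{tails},
\begin{equation}\label{room}
|L^{\rm fr}-\ell^{\rm fr}(f)|\le CK\nu\Lambda .
\end{equation}
On the other hand, Lemma \ref{lengths} gives $|\ell'|\ge c\sqrt B\,\Lambda$ on $(0,2\delta/B]$. Hence, if $B$ is large,
\begin{equation}\label{room2}
|L^{\rm fr}-\ell^{\rm fr}(f)|\le\tfrac14|\ell(f)-d_j|\qquad\text{for }f=\bar f\pm K'\nu>0 .
\end{equation}

\subsection{The gap pieces}

We have $\ell^{\rm gap}(\bar f)\ge c\delta\Lambda$. By \eqref{room}, the front pieces therefore leave a nonempty interval free in each step and each valley. In a hill they may overlap. In that case we keep each of them up to the point where they cross, which is a concave corner, and there is no gap piece.

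Consider now a free interval, bounded or not, in a gap at the well $\sigma$. Omitting the index of the well, set
\[
\mathcal J=[\sigma-y^-(\delta),\sigma+y^+(\delta)],\qquad g(u)=\nu\Big(2-\frac{u-\sigma}m\Big).
\]
The length of $\mathcal J$ is at most $m$, so $\nu\le g\le3\nu$ on $\mathcal J$. The function $V'-g$ has derivative at least $\nu/m$ on $\mathcal J$. It is negative at $\sigma$, and positive at the right end, where $V'\ge\delta/m$. It thus has a single zero $\sigma+e$, with $e>0$ and $V(\sigma+e)\le eV'(\sigma+e)\le2\nu m$.

We let $U$ be the unique solution, with values in $\mathcal J$, of
\begin{equation}\label{gapeq}
U_{xx}=V'(U)-g(U)
\end{equation}
which agrees with the front pieces at the finite ends of the free interval. By the maximum principle, $U$ is strictly monotone in a step. It is symmetric and convex in a valley, and symmetric and concave in a hill. In an unbounded gap it tends to $\sigma+e$. Its discrepancy $\zeta=U_x^2/2-V(U)$ satisfies $\zeta_x=-g(U)U_x$, so
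\begin{equation}\label{osc}
\operatorname{osc}\zeta\le3\nu m\le\nu .
\end{equation}

\begin{lemma}\label{corner}
If the gap $j$ is the lower gap of some front, then $\zeta\ge\xi_j-3K'\nu$. If it is the upper gap of some front, then $\zeta\le\xi_j+3K'\nu$.
\end{lemma}

\begin{proof}
In an unbounded gap $\zeta$ tends to $-V(\sigma+e)$, and the claim follows from \eqref{osc}. In a bounded gap, let $L^{\rm gap}$ be the length of the free interval.

\emph{Steps.} Here $L^{\rm gap}=\int_{\mathcal J}(2(V+\zeta))^{-1/2}du$ and $L^{\rm fr}+L^{\rm gap}=d_j$. If the upper bound fails, then $\zeta\ge f:=\bar f+K'\nu$ everywhere, so $L^{\rm gap}\le\ell^{\rm gap}(f)$. Since $\ell(f)<d_j$, \eqref{room2} gives $L^{\rm fr}+L^{\rm gap}<d_j$, a contradiction. If the lower bound fails, then $\zeta<f:=\bar f-K'\nu$ everywhere. We have $f>0$, because $\zeta\ge0$ where $U=\sigma$. The same argument gives $L^{\rm fr}+L^{\rm gap}>d_j$.

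\emph{Valleys and hills.} We use test profiles. Let $K'\nu\le f\le2\delta/B$, and let $u_*=\sigma+y^+(f)$ for a valley and $u_*=\sigma-y^-(f)$ for a hill. Denote by $L(f)$ the length of the symmetric solution of \eqref{gapeq} with extremal value $u_*$, continued until $V=\delta$. Along this solution $U_x^2/2=V-f-\int_{u_*}^Ug$. Concavity of $y$ gives $|U-u_*|\le(V-f)\,y(V)/V$. Hence
\[
\Big|\frac{U_x^2}{2(V-f)}-1\Big|\le\frac{3\nu m}V\le\frac12 .
\]
By \eqref{I} and Lemma \ref{lengths},
\[
|L(f)-\ell^{\rm gap}(f)|\le C\nu m\,I(f)\le C\nu m\,|\ell'(f)| .
\]
Suppose that $f=\bar f+K'\nu$, or that $f=\bar f-K'\nu\ge\bar f/2$. Then Lemma \ref{lengths} and \eqref{y} give $|\ell(f)-d_j|\ge cK'\nu|\ell'(f)|$. With \eqref{room2} we obtain, for $\tau_0$ large,
\begin{equation}\label{test}
|L^{\rm fr}+L(f)-\ell(f)|\le\tfrac12|\ell(f)-d_j| .
\end{equation}
Note also that, since $V'-g$ is increasing, solutions of \eqref{gapeq} with zero initial slope are ordered like their initial values.

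If the claim fails in a valley, then by \eqref{osc} the minimum of $U$ exceeds $\sigma+y^+(f)$, with $f=\bar f+K'\nu$. So $L^{\rm gap}\le L(f)$, and \eqref{test} gives $d_j+2r<d_j$, which is absurd.

If the claim fails in a hill, then $V(\max U)<\bar f-2K'\nu$. Hence $f=\bar f-K'\nu$ is larger than $K'\nu$ and than $\bar f/2$, and $\max U>\sigma-y^-(f)$. So $L^{\rm gap}\ge L(f)$, and \eqref{test} gives $d_j-2r>d_j$, which is absurd as well.
\end{proof}

By Lemma \ref{corner} and \eqref{ends}, at each junction the piece lying below is at least as steep as the piece lying above. All the corners of $U$ are therefore concave.

\begin{lemma}\label{gappiece}
On a gap piece, $U_t-U_{xx}+V'(U)\ge\nu-C\delta^{3/2}$.
\end{lemma}

\begin{proof}
The left-hand side equals $U_t+g(U)$, so it suffices to show that $|U_t|\le C\delta^{3/2}$. By the implicit function theorem, the gap piece depends in a $C^1$ way on $\nu$, $m$, its ends and its boundary values. These are Lipschitz in $t$. For almost every $t$, the function $Y=U_t$ thus solves
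\[
-Y_{xx}+\Big(V''(U)+\frac\nu m\Big)Y=(\partial_tg)(U),\qquad|\partial_tg|\le\frac{C\nu}\tau .
\]
By the maximum principle, $|Y|$ is bounded by the larger of $Cm/\tau\le C\delta^{3/2}$ and its values at the junctions.

Let $x=\alpha(t)$ be a junction, where $U=u_\delta(t)=\sigma\pm y^\pm(\delta)$. By \eqref{y} and \eqref{par}, $|\dot u_\delta|\le Cm/\tau$. The relation $U_t+\dot\alpha U_x=\dot u_\delta$ holds on both sides. On the side of the front piece, Lemma \ref{frontpiece} gives $|\dot\alpha|\le C\delta$. On the side of the gap piece we have $\zeta\le\delta$: this follows from Lemma \ref{corner} in a step, and from \eqref{osc} otherwise. So $|U_x|\le2\sqrt\delta$ and $|Y|\le C\delta^{3/2}$ at the junction.
\end{proof}

\subsection{Proof of Proposition \ref{barrier} completed}\label{conclusion}

Choose $A$ larger than the constants in Lemmas \ref{frontpiece} and \ref{gappiece}. The function $U$ is bounded and Lipschitz, satisfies $U_t-U_{xx}+V'(U)\ge0$ on each piece, and has only concave corners. It is therefore a weak supersolution. From now on constants may depend on all the parameters just fixed. By \eqref{r}, $r_0\le C\RR(T)$.

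Take $\tau_0$ so large that $m\le\eta$. Each gap piece is then within $\eta$ of its well. A front piece has slope at least $\sqrt{V(U)}$, so it is within $\eta$ of the corresponding well at distance $C(\eta)$ from $b_k$. Hence
\[
U(t)\le D_CE_{r(t)}w(t)+\eta\le D_Cw(t)+\eta .
\]

At $t=\tau_0$, the numbers $\delta,\nu,m,e$ are fixed, and the front pieces have bounded length. On a gap piece at $\sigma$, the function $U-\sigma-e$ solves a linear equation $Y_{xx}=c(x)Y$ with $c(x)\ge\nu/m$. Its negative part thus decays exponentially away from the ends where $U<\sigma$. It follows that $U\ge\sigma+e/2$ in the whole gap, except within a bounded distance of a front leading down to the previous well $\sigma_i$. There we still have $U\ge z_i$. Consequently
\[
U(\tau_0)\ge E_{C+r_0}w(\tau_0)+\eta_0
\]
for a fixed $\eta_0>0$. The comparison principle concludes the proof. \qed

\section{Clearing-out}\label{clear}

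We enlarge $M$ so that $[-M,M]$ contains the $\mu$-neighborhood of $\Sigma$ and, by $(\mathrm A_3)$, is invariant. For two solutions with values in $[-M,M]$ we have $(u-\tilde u)_+(t)\le e^{Ct}e^{t\partial_{xx}}(u-\tilde u)_+(0)$. This gives a \emph{localization} property: for all $T,\eta>0$ there is $C$ such that
\begin{equation}\label{local}
u(0)\le\tilde u(0)\text{ on }[x-C,x+C]\quad\Longrightarrow\quad u(x,t)\le\tilde u(x,t)+\eta\ \text{ for }t\le T .
\end{equation}
Note also that the constants in $[\sigma_i,\sigma_i+\mu]$ are supersolutions. We denote by $c_0$ a bound for the speeds in $(\mathcal S_F)$ with the exact law.

\begin{lemma}\label{bump}
Let $v$ be the solution with $v(0)=M$ on $[-L,L]$ and $v(0)=\sigma_i+\mu$ elsewhere. Then $\limsup_{t\to\infty}\sup_xv(x,t)\le\sigma_i$.
\end{lemma}

\begin{proof}
The function $v$ is even in $x$ and nonincreasing in $|x|$. By \eqref{local}, $v(\pm\infty,t)$ solves $\dot v=-V'(v)$, so it tends to $\sigma_i$. For $j\ge i$, we say that $v$ is \emph{confined at level} $j$ if $v\le\sigma_j+\mu$ outside a fixed bounded interval for all large times.

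\emph{Step 1: confinement at level $j$ implies $\limsup_{t\to\infty}v(0,t)\le\sigma_j$.}
Let $\bar v(x)=\limsup_{t\to\infty}v(x,t)$. By parabolic regularity, $\bar v$ is Lipschitz and is the locally uniform limit, as $t\to\infty$, of the subsolution $\sup_{t'\ge0}v(x,t+t')$. Hence $\bar v''\ge V'(\bar v)$ in the sense of distributions. Confinement and this inequality force $\bar v(\infty)\le\sigma_j$.

Suppose that $\bar v(0)>\sigma_j$. Then $\bar v$ decreases to $\sigma_j$ on some interval $(0,x_0)$, with $x_0\le\infty$. Since $\bar v$ is semiconvex and maximal at $0$, we have $\bar v'(0+)=0$. Since $\bar v'\le0$, the discrepancy $\bar v'^2/2-V(\bar v)$ is nonincreasing on $(0,x_0)$. It starts from $-V(\bar v(0))\le0$, and its limit at $x_0$ is non-negative. So it vanishes. Then $\bar v(0)\in\Sigma$ and $\bar v'=-\sqrt{2V(\bar v)}$. As $\sqrt V$ is locally Lipschitz, $\bar v$ is constant on $(0,x_0)$, a contradiction.

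\emph{Step 2: $v$ is confined at level $q$.}
Take $\eta\in(0,\mu)$ so small that $V>V(\sigma_q+\eta)$ on $(\sigma_q+\eta,M]$. The stationary solution with minimum $\sigma_q+\eta$ reaches $M$ at a finite distance. Continue its decreasing branch by the constant $M$ on the left and by $\sigma_q+\eta$ on the right. This is a stationary supersolution, and at a large time one of its translates lies above $v$.

\emph{Step 3: if $j\ge i$ and $\limsup_{t\to\infty}v(0,t)\le\sigma_{j+1}$, then $v$ is confined at level $j$.}
Let $\tau_0,\eta_0$ be given by Proposition \ref{barrier} for $N=2$ and $\eta=\mu/2$. We consider only times so large that $v\le\sigma_{j+1}+\eta_0$. Call a time $R$\emph{-good} if $v\le\sigma_j+\eta_0$ for $|x|\ge R$. Every large time is $R$-good for some $R$.

Start from an $R$-good time. Let $w(0)$ equal $\sigma_{j+1}$ on a long interval centered at $0$ and $\sigma_j$ elsewhere, and let $T$ be its collision time. If the interval is long enough in terms of $R$, then $T\ge2\tau_0$ and $E_{C+r_0}w(\tau_0)=\sigma_{j+1}$ on $[-R,R]$, because $r_0$ is at most a quarter of the length of the hill. By Proposition \ref{barrier}, during a time $T-2\tau_0$ we have $v\le\sigma_j+\mu/2$ outside an interval depending only on $R$.

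At the end of this period the hill has length at most $2c_0\tau_0$, so the same bound holds outside an interval \emph{independent of} $R$. By \eqref{local} and comparison with a spatially constant solution, after a further fixed time we reach an $R_1$-good time, with $R_1$ independent of $R$. In the meantime $v\le\sigma_j+\mu$ for $|x|\ge R_1$. Repeating the argument indefinitely with $R=R_1$ proves confinement.

The lemma follows by descending induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clearing}]
Assume $\eta\le\mu$. We first take $w\equiv\sigma_i$, and prove by induction on $N$, for all $L$, that $u(t)\le\sigma_i+\eta$ for $t\ge T(N,L,\eta)$. The case $N=1$ is Lemma \ref{bump}. In general, let $C$ be the radius in \eqref{local} for the time $T(1,L,\eta/2)$ and the error $\eta/2$. If the intervals are more than $2C$ apart, then \eqref{local} gives the bound at that time, and it persists. Otherwise two of the intervals lie in a single interval of length $2L+2C$, and the induction hypothesis applies.

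For a general chain, let $T_1\ge T(N,L,\eta/2)$ and let $C$ be the radius in \eqref{local} for $T_1$ and $\eta/2$. Given $x$, set $\sigma=D_Cw(x)$. On $[x-C,x+C]$ we have $u(0)\le\sigma+\mu$ outside the $N$ intervals. Hence $u(x,T_1)\le\sigma+\eta$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{rate}}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

We take $\eps=1$. Replacing $u$ by $-u$ and $V$ by $V(-\,\cdot)$ exchanges the two bounds, so we prove the upper one, with $w=w^+$. By \eqref{order} of the Appendix, the radius in this bound may always be increased. We argue by induction on the number $n$ of fronts of $w$, for any number and length of the exceptional intervals. We assume $\eta\le\mu$. The case $n=0$ follows from Proposition \ref{clearing}.

Let $\tau_0,\eta_0$ be given by Proposition \ref{barrier} for $n$ and $\eta/2$. By Proposition \ref{clearing}, there are $T_1\ge2\tau_0$ and $C_2$ such that $u(T_1)\le D_{C_2}w+\eta_0$. Fix $T>T_1$ and set
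\[
\tilde w(t)=\Phi_t(D_Rw),\qquad R=C_3\RR(T),
\]
with $C_3$ large. Let $T_c\le\infty$ be the first collision time of $\tilde w$, and let $T'=\min(T_c,T-T_1)$. We claim that there are times $t_*,t^*$ such that
\begin{equation}\label{relay}
u(t^*)\le D_C\tilde w(t_*)+\frac\eta2,\qquad T'-2\tau_0\le t_*\le T'\le t^*\le T'+T_1\le T .
\end{equation}
If $T'<2\tau_0$, take $t_*=0$ and $t^*=T_1$. Otherwise, \eqref{order} gives $\tilde w(\tau_0)\ge D_{R-c_0\tau_0}w$. For $C_3$ large, Proposition \ref{barrier} therefore applies to $\tilde w$ on $(0,T')$ and to $u(\cdot+T_1-\tau_0)$. It gives \eqref{relay} with $t_*=T'-\tau_0$ and $t^*=T'+T_1-2\tau_0$.

Since speeds are bounded, $D_C\tilde w(t_*)=\tilde w(T')$ outside $n$ intervals of bounded length. Let $C_*\ge T_1$ be a constant given by the induction hypothesis for such intervals.

If $T-t^*\le C_*$, then \eqref{relay} and \eqref{local} give $u(T)\le D_C\tilde w(t_*)+\eta$, and $T-t_*$ is bounded.

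If $T-t^*>C_*$, then $T'=T_c$, so $\tilde w(T')$ has fewer than $n$ fronts. The induction hypothesis, applied to $u(\cdot+t^*)$, gives
\[
u(T)\le\Phi_{T-t^*}\big(D_{C\RR(T)}\tilde w(T')\big)+\eta,\qquad\text{with }0\le t^*-T'\le T_1 .
\]

In both cases, \eqref{compose} of the Appendix yields $u(T)\le\Phi_T(D_{C\RR(T)}w)+\eta$. \qed

\subsection{Proof of Theorem \ref{rate}}

Under $(\mathrm A_\theta)$ the function $\RR$ is bounded, so Theorem \ref{main} holds with $r=C\eps$. It remains to compare $\Phi$ with $\Psi$. We work in the variables $x/\eps$ and $t/\eps^2$, up to the time $T=S\eps^{-(\omega+2)}$. This scaling leaves $(\mathcal S_{F_*})$ invariant.

\emph{Step 1: comparing the flows.}
By Lemma \ref{expansion}, there is a nondecreasing function $\Delta\ge1$ on $[1,\infty)$, with $\Delta(d)/d$ decreasing to $0$, such that $|\ell_*(F(d))-d|\le\Delta(d)$. Hence
\begin{equation}\label{difference}
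|F-F_*|(d)\le C\Delta(d)\,d^{-(\omega+2)}\ \text{ for }d\ge1,\qquad |F-F_*|(d)\le Cd^{-(\omega+1)}\ \text{ for }d\le1 .
\end{equation}
For smooth $V$ we take $\Delta=C\Delta_0$. If moreover $\theta=2$, we choose the $z_i$ as in Lemma \ref{expansion}. For steps, $\Delta(d)$ may then be replaced by $1/d$ in \eqref{difference}.

We apply Lemma \ref{comparison} with $\rho_0=2\Delta(1/\eps)$, which is less than $1/\eps$ for $\eps$ small. For $d\le1/\eps$ we have $F(d+2\rho_0)\le F_*(d)$ and $F_*(d+2\rho_0)\le F(d)$. Using \eqref{difference} for $d\ge1/\eps$, we obtain $Te_2\le C\Delta(1/\eps)$.

We evaluate $e_1$ on the steps of the solution of $(\mathcal S_{F_*})$. By Lemma \ref{decay}, their lengths are at least $c\tau^{1/(\omega+2)}$, where $\tau$ is the time elapsed since the last collision or since $0$. The number of collisions is bounded, so
\[
\int_0^Te_1\,dt\le C+C\int_1^{C/\eps}\Delta(d)\,\frac{\mathrm dd}d .
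\]
This is $o(1/\eps)$ in general. For smooth $V$ it is $O(\Delta_0(1/\eps))$ if $\theta\ge3$, and the improved bound for steps gives $O(1)$ if $\theta=2$. Returning to the original variables, Theorem \ref{main} and Lemma \ref{comparison} give, under $(\mathrm H)$,
\begin{equation}\label{general}
\Psi_s(E_{r_\eps}w^-)-\eta\le\vm(\cdot,s)\le\Psi_s(D_{r_\eps}w^+)+\eta\qquad\text{for }C\eps^{\omega+2}\le s\le S .
\end{equation}
Here $r_\eps\to0$, and $r_\eps=C\varrho(\eps)$ for smooth $V$.

\emph{Step 2: proof of (i).}
In both situations, $(\mathrm H)$ holds with fixed $N,M$ and with chains $w_\eps^\pm$ tending to $w$ in $L^1_\loc$. Under $(\mathrm H_0)$ we take the chains mentioned after Theorem \ref{main}. In the second situation we modify $w$ on shrinking neighborhoods of $X$ and of $\pm\infty$, where we set $w_\eps^+=\sigma_q$ and $w_\eps^-=\sigma_1$. The chains $E_{r_\eps}w_\eps^-$ and $D_{r_\eps}w_\eps^+$ also tend to $w$. Since $\eta$ and $S$ are arbitrary, (i) follows from \eqref{general} and Theorem \ref{unique}.

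\emph{Step 3: proof of (ii).}
Estimate \eqref{sandwich2} is a case of \eqref{general}. For small $r$, the chains $E_rw$ and $D_rw$ have the same list of fronts as $w$. Before the first collision, \eqref{gronwall} below shows that their trajectories stay within $O(r)$ of those of $w$. Taking $\eta=\mu/2$ gives the statement on the front set.

\emph{Step 4: proof of (iii).}
Let $w$ consist of two fronts, of energy $\Sf$, which enclose a valley or a hill at $\sigma_i$. In the time $s$, the length of this gap under $\Phi^\eps$ solves $\Sf\dot d=-2\eps^{-(\omega+1)}F(d/\eps)$. By Lemma \ref{expansion},
\[
\eps^{-(\omega+1)}F(d/\eps)=F_*\big(d-(b+o(1))\,\eps\Delta_0(d/\eps)\big),\qquad b\ne0,
\]
locally uniformly in $d>0$. This differs from $F_*(d)$ by a quantity of constant sign and of exact order $\varrho(\eps)$. At a fixed time $s>0$ before the collision, the lengths given by $\Phi^\eps$ and by $\Psi$ thus differ by at least $c\varrho(\eps)$. By Theorem \ref{main}, the transitions of $\vm(\cdot,s)$ lie within $O(\eps)=o(\varrho(\eps))$ of the fronts given by $\Phi^\eps$. \qed

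\appendix
\section{Appendix: the ordinary differential equations}

Here each law is either the exact law or the power law. For the power law we set $h(f)=f^{1/(2\theta)}$, so that the last inequality of \eqref{law} holds in both cases.

\subsection{Decay of the forces}

The following lemma is a variant of \cite[Proposition B.1]{BS} which does not use homogeneity.

\begin{lemma}\label{decay}
Consider a solution of $(\mathcal S_F)$ on $(t_0,t_1)$ with at most $N$ fronts and no collision. Set $Q_\pm=\max_j(\pm\xi_j)\ge0$. Then
\[
Q_+(t)^{3/2}\le\frac{C\,h(Q_+(t))}{t-t_0},\qquad Q_-(t)^{3/2}\le\frac{C\,h(Q_-(t))}{t_1-t},
\]
with $C=C(V,N)$. For the power law this reads $Q_+\le C(t-t_0)^{-\frac{\omega+1}{\omega+2}}$ and $Q_-\le C(t_1-t)^{-\frac{\omega+1}{\omega+2}}$.
\end{lemma}

\begin{proof}
We have $\dot d_j=(\xi_j-\xi_{j+1})/\Sf_{i(j+1)}+(\xi_j-\xi_{j-1})/\Sf_{i(j)}$. A gap which realizes $Q_+$ therefore does not shrink, and $Q_+$ is nonincreasing. Let $H$ be the sum of $\int_{d_j}^\infty F_j$ over all steps. Then $H\le Ch(Q_+)\sqrt{Q_+}$. Since $\xi_0=0$,
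\[
\dot H=-\sum_k\Sf_{i(k)}^{-1}\big((\xi_{k-1})_+-(\xi_k)_+\big)(\xi_{k-1}-\xi_k)\le-cQ_+^2 .
\]
The times at which $f\le Q_+\le2f$ thus form an interval of length at most $Ch(f)f^{-3/2}$. We sum over $f=2^kQ_+(t)$, $k\ge0$, using $h(2^kf)\le2^kh(f)$. This gives the first bound. The second follows by reversing time and the signs of the $\xi_j$.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}

Consider a solution of $(\mathcal S_{F_*})$ with distinct fronts on a bounded interval $(s_0,s_1)$. By Lemma \ref{decay} its speeds are integrable, so the positions have limits at both ends. Valleys and hills have positive limiting lengths at $s_0$, and steps have positive limiting lengths at $s_1$.

\emph{Uniqueness.} Suppose that two solutions agree at $s_0$. Since no valley or hill collapses as $s\downarrow s_0$, both have, just after $s_0$, the list of fronts of the common chain at $s_0$. Summation by parts gives
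\begin{equation}\label{gronwall}
\frac12\frac d{ds}\sum_k\Sf_{i(k)}(a_k-\tilde a_k)^2=\sum_{j=1}^{n-1}(\xi_j-\tilde\xi_j)(d_j-\tilde d_j)\le C\sum_k(a_k-\tilde a_k)^2 .
\end{equation}
Indeed, steps contribute non-positive terms, however short they are, because $F_*$ is decreasing. The constant $C$ depends only on a lower bound for the lengths of valleys and hills. This is the classical argument for gradient flows of semiconvex functions \cite{Br}. By Gronwall's lemma the solutions agree just after $s_0$, and hence by continuity at all later times.

\emph{Existence for distinct fronts.} We solve the system up to its maximal time. If that time is finite, some valley or hill closes and no step does. Fronts which meet therefore have alternating orientations. The limiting chain has fewer fronts, which are again distinct, and we restart from it.

\emph{Compactness.} Let $w_n(\cdot)$ be global solutions with a bounded number of fronts and $w_n(0)\to w$ in $L^1_\loc$. Along a subsequence, their successive lists of fronts are fixed and their collision times converge in $[0,\infty]$. By Lemma \ref{decay}, the trajectories are uniformly H\"older continuous with exponent $1/(\omega+2)$. Along a further subsequence, each of them converges or escapes to infinity. Away from $0$ and from the limiting collision times, the same lemma bounds all gaps from below. The equations thus pass to the limit, and gaps of diverging length exert no force. The limit is a global solution starting from $w$.

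Approximating $w$ by chains with distinct fronts now gives existence in general. By uniqueness, the limit above is always $\Psi_sw$.

Finally, let $x_n$ be a front of $w_n(s_n)$, with $(x_n,s_n)\to(x,s)$ and $s>0$. For $s'<s$, the chain $w_n(s')$ has a front within $C(s_n-s')^{1/(\omega+2)}$ of $x_n$. For all but finitely many $s'$, this front accumulates at a front of $\Psi_{s'}w$. Hence $(x,s)\in Z(w)$. Near any other point, $w_n$ is therefore constant for $n$ large, and equal to its limit. \qed

\subsection{Comparison of solutions}

\begin{lemma}\label{comparison}
Let $w(t)$ and $\tilde w(t)$ be solutions on $[0,T]$ for the laws $F$ and $\tilde F$, and let $\rho_0>0$. Let $e_1(t)$ be the maximum of $|F-\tilde F|(d_j)$ over the steps of one of the two solutions, either one. Let $e_2$ be the supremum, over all kinds of valleys and hills and all $d>0$, of
\[
\max\big\{0,\ F(d+2\rho_0)-\tilde F(d),\ \tilde F(d+2\rho_0)-F(d)\big\}.
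\]
Suppose that $D_\rho w(0)\le\tilde w(0)$ for some $\rho>\rho_0+\frac2{\min_i\Sf_i}\int_0^T(e_1+e_2)\,dt$. Then $D_{\rho_0}w(t)\le\tilde w(t)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let
\[
\rho(t)=\min_i\operatorname{dist}\big(\{w(t)>\sigma_i\},\{\tilde w(t)\le\sigma_i\}\big).
\]
When it is positive, this is the largest radius for which $D_\rho w(t)\le\tilde w(t)$. It is absolutely continuous between collisions, unless it is infinite. It cannot jump down at a collision, because the inequalities $w(\cdot+x')\le\tilde w$ are stable in $L^1_\loc$. It therefore suffices to bound $\dot\rho$ from below, almost everywhere, while $\rho_0\le\rho<\infty$.

The distance $\rho$ is realized by a front $a$ of $w$ and a front $\tilde a$ of $\tilde w$, of the same type $i$ and the same orientation. Say that they are increasing, so that $\rho=a-\tilde a$. With the notation of Section \ref{super},
\[
\Sf_i\dot\rho=(\tilde\xi^\up-\xi^\up)+(\xi^\lo-\tilde\xi^\lo).
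\]
Let $d$ and $\tilde d$ be the lengths of the upper gaps of $a$ and $\tilde a$. We use $D_\rho w\le\tilde w$ and distinguish three cases.
\begin{itemize}
\item If the upper gap of $a$ is a step, then so is that of $\tilde a$, and $\tilde d\le d$. By monotonicity of the laws, $\tilde\xi^\up-\xi^\up=\tilde F(\tilde d)-F(d)\ge-e_1$.
\item If the upper gap of $\tilde a$ is a hill, then so is that of $a$, and $\tilde d\ge d+2\rho_0$. Hence $\tilde\xi^\up-\xi^\up=F(d)-\tilde F(\tilde d)\ge-e_2$.
\item In all other cases $\xi^\up\le0\le\tilde\xi^\up$.
\end{itemize}
The lower gaps are treated in the same way, exchanging the two solutions and replacing hills by valleys. Thus $\Sf_i\dot\rho\ge-2(e_1+e_2)$, and the lemma follows.
\end{proof}

If the two laws coincide, then $e_1=e_2=0$. For the exact law, moreover, fronts move at speed at most $c_0$ and are never created. We obtain, for $\rho>0$,
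\begin{equation}\label{order}
D_\rho w\le\tilde w\ \Longrightarrow\ D_\rho\Phi_tw\le\Phi_t\tilde w,\qquad\text{and}\qquad w\le\Phi_t(D_{c_0t}w).
\end{equation}
The second property gives $D_{\rho+1}w\le\Phi_{t'}(D_{\rho+1+c_0t'}w)$. Applying the first one twice, we conclude that, for all $t,t',t''\ge0$ and $\rho\ge0$,
\begin{equation}\label{compose}
\Phi_{t''}\big(D_\rho\Phi_tw\big)\le\Phi_{t+t'+t''}\big(D_{\rho+1+c_0t'}w\big).
\end{equation}

\end{document}
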